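\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Identification of transition kernels from goal-conditioned values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work asks whether the $Q$-values of a goal-conditioned agent determine the transition kernel of its environment. For stochastic environments with continuous states, Letcher et al.\ recently proved that Gaussian goals or ball goals suffice if the policy ignores the goal, and they left open the case of policies that depend on it. We show that both results fail for optimal policies. With Gaussian goals, a single environment with smooth transition densities is unidentifiable at every discount factor. In environments with $n$ states and discount factor $\gamma$, the size of the goal sets needed for identification rises from one to order $\gamma n$. On the other hand, any positive amount of entropy regularization restores identifiability from Gaussian goals on every bounded state space.
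\end{abstract}

\section{Introduction}

In goal-conditioned reinforcement learning, one agent is trained to pursue many goals in a fixed environment \citep{kaelbling,schaul}. The agent keeps a value function for each goal, but it keeps no explicit model of the environment. Different models can produce the same values for a given reward \citep{grimm}. Still, each goal adds a linear constraint on the transition probabilities, so one may hope that enough goals leave only one model. Such a model could then be used to audit the agent or to plan for new tasks.

Several recent works recover models from agents. \citet{richens} and \citet{cifuentes} extract approximate transition probabilities from policies that are competent on long temporal-logic goals, and \citet{batra} describes what is revealed by the optimal actions for all rewards. Our subject is recovery from numerical $Q$-values, which was considered for deterministic environments by \citet{adamczyk} and in general by \citet{letcher}.

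The latter work is the closest to ours. For finite environments, it shows that single-state goals determine the kernel for almost every discount factor. For stochastic environments with states in $\R^d$, it gives two sufficient conditions (its Theorems 6 and 7): Gaussian goals whose centers range over a set with non-empty interior, and ball goals whose centers cover a neighborhood of the state space. Both require the policy to be \emph{unconditional}, that is, the same for all goals. This excludes the usual situation, in which the agent moves toward the goal it is given. The authors leave open the combination of stochastic kernels and goal-conditioned policies.

In this paper, we resolve that case. For optimal policies neither condition is sufficient, and with Gaussian goals a generic discount factor does not help. The obstruction also appears in finite environments, where we determine the necessary size of goal sets up to a factor of $1+\gamma$. We then show that the Gaussian condition \emph{is} sufficient for entropy-regularized optimal policies on bounded state spaces, with no assumption on the kernel.

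\section{Model and notation}

An environment has a state space $\cS$, an action space $\cA$, and a transition kernel $P$. The spaces are finite sets or Borel subsets of Euclidean spaces, and the \emph{row} $P(s,a)$ is the distribution of the next state. The discount factor is $\gamma\in(0,1)$. We write $\mu(f):=\int f\,d\mu$ for a finite signed measure $\mu$, and $B_\delta$ for the open ball of radius $\delta$ about the origin.

A goal $g$ is specified by a bounded reward function $r_g\colon\cS\to\R$, which is collected on entering a state. We use three kinds of goals.
\begin{itemize}
\item A \emph{Gaussian goal} has $r_g(s)=\psi(s-g)$, where $g\in\R^d$ and $\psi(x):=\exp(-|x|^2/(2\sigma^2))$.
\item A \emph{set goal} has as its reward the indicator of a set $G\subseteq\cS$. It is \emph{terminating} if the episode ends upon entering $G$.
\item A \emph{ball goal} is a set goal with $G=\cS\cap(g+B_\sigma)$.
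\end{itemize}
The width $\sigma>0$ is fixed. Goals are non-terminating unless we say otherwise.

The agent follows a policy $\pi_g$ for goal $g$. Let $V_g(s)$ be its expected discounted reward from state $s$, and let $Q_g(s,a)$ be the same quantity when the first action is $a$. The worth of entering a state is given by the \emph{continuation function} $m_g:=r_g+\gamma V_g$. For a terminating set goal, $m_g$ is instead $1$ on $G$ and $\gamma V_g$ off $G$. In either case, the Bellman equation reads
\begin{equation}\label{eq:bellman}
Q_g(s,a)\ =\ P(s,a)(m_g).
\end{equation}
We use the standard verification principle: if a bounded measurable $V_g$ satisfies $V_g(s)=\max_a P(s,a)(m_g)$, and a measurable choice of maximizer exists, then $V_g$ is the optimal value function.

The functions $m_g$ can be computed from the rewards, policies and $Q$-values. Following \citet{letcher}, we say that a family of goals \emph{determines} $P$ if no other kernel satisfies Equation~\eqref{eq:bellman} with the same $Q_g$ and $m_g$ for all goals in the family.

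\section{Main results}

The first theorem concerns Gaussian goals. It allows $\cS=\cG=\R^d$, as well as bounded state spaces.

\begin{theorem}\label{thm:gauss}
Let $\cG\subseteq\R^d$ be a non-empty Borel set, and suppose $\cG+B_\delta\subseteq\cS\subseteq\R^d$ for some $\delta>0$. There is a kernel $P$ on $\cS$, with action space $\cA=\cG$, that has the following property. For every $\gamma\in(0,1)$, there is a kernel $P'\neq P$ with the same optimal $Q$-values as $P$ for all Gaussian goals $g\in\cG$. Both kernels have densities that are $C^\infty$ in $(s,a,s')$, and in both the optimal action for each goal is unique.
\end{theorem}

For ball goals, a few actions are enough to hide a row completely.

\begin{theorem}\label{thm:ball}
Let $\cS=[0,1]^d$, $\gamma\in(0,1)$, and $\sigma\le\gamma/(8(1+\gamma))$. There are two kernels with $\lceil 2/\gamma\rceil+2$ actions and bounded densities that have the same optimal $Q$-values for all ball goals $g\in\R^d$, terminating or not, but whose rows for one of the actions are mutually singular.
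\end{theorem}

In a finite environment with an unconditional policy, terminating single-state goals always determine $P$. Indeed, if $P_\pi$ is the transition matrix of the policy, then the functions $m_g$ are the rescaled columns of the invertible matrix $(I-\gamma P_\pi)^{-1}$. With optimal policies, goals may have to contain a constant fraction of all states.

\begin{theorem}\label{thm:finite}
Let $|\cS|=n\ge2$, $N:=\lfloor n/2\rfloor$, and $1\le k\le N$.
\begin{enumerate}
\item If $k\le\gamma N/(1+\gamma)$, then there are two kernels with finitely many actions, whose rows for one of the actions are mutually singular, that have the same optimal $Q$-values for all terminating goals with $|G|\le k$. They also have the same optimal $Q$-values for all non-negative, non-terminating rewards supported on at most $k$ states.
\item If $k>\gamma N$, then the terminating goals with $|G|\le k$ determine every kernel, under any policies. Moreover, if the optimal $Q$-values of two kernels differ by at most $\varepsilon$ on these goals, then their corresponding rows are within total variation distance $(1+\gamma)\varepsilon/(k/N-\gamma)$.
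\end{enumerate}
\end{theorem}

The last theorem concerns regularized agents \citep[see, e.g.,][]{haarnoja}. Fix a temperature $\tau>0$ and an unconditional reference policy $\pi_0$. The \emph{soft values} for a reward $r$ are the unique bounded solution of
\begin{equation}\label{eq:soft}
Q(s,a)=P(s,a)(r+\gamma V),\qquad
V(s)=\tau\log\int e^{Q(s,a)/\tau}\,\pi_0(da\mid s).
\end{equation}
The \emph{soft-optimal policy} has density $e^{(Q-V)/\tau}$ with respect to $\pi_0$. A uniform $\pi_0$ gives the usual entropy regularization, up to an additive constant in the values.

\begin{theorem}\label{thm:soft}
Let $\cS\subseteq\R^d$ be bounded, and let $\cG\subseteq\R^d$ have non-empty interior. For every kernel $P$, every $\gamma\in(0,1)$ and every $\tau>0$, the Gaussian goals $g\in\cG$ determine $P$. This holds both for the soft values and for the ordinary values of the soft-optimal policies.
\end{theorem}

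Thus, when $\cS$ and $\cG$ are balls, the kernel of Theorem~\ref{thm:gauss} is identified at every positive temperature, but not by an exactly optimal agent.

All four proofs study the solutions of the homogeneous version of Equation~\eqref{eq:bellman}. Call a finite signed measure $\mu$ on $\cS$ \emph{invisible} if $\mu(1)=0$ and $\mu(m_g)=0$ for every goal in the family.

\begin{lemma}\label{lem:invisible}
If the only invisible measure is zero, then the goals determine $P$. If the policies are optimal for $P$, and $P'$ is a kernel such that every $P'(s,a)-P(s,a)$ is invisible, then $P'$ has the same optimal $Q$-values as $P$.
\end{lemma}
\begin{proof}
A kernel $P'$ satisfies Equation~\eqref{eq:bellman} exactly when every $P'(s,a)-P(s,a)$ is invisible. This gives the first claim. In the setting of the second, $P'(s,a)(m_g)=Q_g(s,a)$, so $V_g$ solves the optimality equation for $P'$ with the same maximizing actions.
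\end{proof}

\section{Proof of Theorem~\ref{thm:gauss}}

By translating and by decreasing $\delta$, we may assume that $0\in\cG$ and $\delta^2\le\sigma^2/2$.

\subsection{Proof strategy}

In our environment, action $a$ sends the agent to a random point near $a$, and the optimal action for goal $g$ is $a=g$. The current state slightly alters the shape of the noise. We first show that such alterations can add any small smooth function of $g$ to the best one-step reward.

Next, we take a sequence of rapidly oscillating signed measures $\mu_0,\mu_1,\dotsc$. The functions $g\mapsto\mu_j(r_g)$ are so small that large multiples of them can be written into the values. We use this to arrange that
\begin{equation}\label{eq:shift}
\mu_0(V_g)=0,\qquad \mu_j(V_g)=j\,\mu_{j-1}(r_g)\quad(j\ge1).
\end{equation}
So passing from rewards to values acts on these measures as a weighted backward shift. Like differentiation acting on monomials, this shift has every number as an eigenvalue. An eigenvector with eigenvalue $-1/\gamma$ is invisible.

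\subsection{Prescribing the best one-step reward}

For a function $f$ on $\R^d$, define its average along the first coordinate by
\[
\overline f(x)\ :=\ \frac1\delta\int_{-\delta/2}^{\delta/2}f(x+te_1)\,dt .
\]
Averaging is self-adjoint, and it annihilates sinusoids in $x_1$ of period $\delta/|\ell|$. Hence, for integrable $f$, any non-zero integer $\ell$, and any phase $\theta$,
\begin{equation}\label{eq:kill}
\int\overline f(x)\cos(2\pi\ell x_1/\delta+\theta)\,dx\ =\ 0 .
\end{equation}

Let $q$ be a smooth radial probability density that is positive on $B_{\delta/2}$ and zero elsewhere. The basic noise has density $p:=\overline q$, which is even and vanishes outside $B_\delta$. Put $h(y):=\int p(x)\psi(x-y)\,dx$. Since $\cosh t\le e^{t^2/2}$,
\[
h(y)\ =\ \psi(y)\int p(x)\psi(x)\cosh\bigl(\ip xy/\sigma^2\bigr)\,dx
\ \le\ h(0)\,e^{-|y|^2/(4\sigma^2)} .
\]
Therefore, for some $c>0$,
\begin{equation}\label{eq:peak}
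h(y)\ \le\ h(0)-c\min\{1,|y|^2\}\qquad(y\in\R^d).
\end{equation}

We now define $d+1$ perturbations of $p$. The function $\overline\psi$ is even in each coordinate, and $x_i\partial_i\overline\psi(x)<0$ whenever $x_i\ne0$. So, writing $\beta:=\int q\overline\psi$, the numbers
\[
v_0:=\int q\,(\overline\psi-\beta)^2,\qquad
v_i:=-\int q\,x_i\,\partial_i\overline\psi\quad(1\le i\le d)
\]
are positive. Let $u_0:=(\overline\psi-\beta)/v_0$ and $u_i(x):=x_i/v_i$, and for $0\le i\le d$ set
\[
p_i\ :=\ \overline{qu_i},\qquad
h_i(y)\ :=\ \int p_i(x)\psi(x-y)\,dx\ =\ \int q(x)u_i(x)\overline\psi(x-y)\,dx .
\]
Each $p_i$ is smooth, has integral zero, and is bounded in absolute value by a constant times $p$. By the normalizations and by parity,
\begin{equation}\label{eq:jets}
h_0(0)=1,\quad\nabla h_0(0)=0,\qquad
h_i(0)=0,\quad\nabla h_i(0)=e_i\quad(1\le i\le d).
\end{equation}

For $F\in C^2(\R^d)$, let $\|F\|$ be the largest supremum norm of $F$ and its partial derivatives of order at most two. For $a\in\R^d$, define $\nu_{a,F}$ to be the measure with density
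\[
s'\ \longmapsto\ p(s'-a)+F(a)\,p_0(s'-a)+\sum_{i=1}^d\partial_iF(a)\,p_i(s'-a).
\]
The next lemma is a variant of the fact from optimal transport that small $C^2$ functions are $c$-convex \citep[Chapter 13]{villani}.

\begin{lemma}\label{lem:steer}
There is $\varepsilon_0>0$ such that the following holds whenever $\|F\|\le\varepsilon_0$. Each $\nu_{a,F}$ is a probability measure on $a+B_\delta$ with density at least $p(\cdot-a)/2$. For every $g\in\R^d$,
\[
\max_{a\in\R^d}\nu_{a,F}(r_g)\ =\ h(0)+F(g),
\]
and the maximum is attained only at $a=g$.
\end{lemma}
\begin{proof}
The first claim follows from the stated properties of the $p_i$. For the second, fix $a$ and put $y:=g-a$. Then $\nu_{a,F}(r_g)=h(y)+F(g)+E(y)$, where
\[
E(y)\ :=\ F(a)h_0(y)+\sum_{i=1}^d\partial_iF(a)h_i(y)-F(a+y).
\]
By Equation~\eqref{eq:jets}, $E(0)=0$ and $\nabla E(0)=0$. Each $\|h_i\|$ is finite, so Taylor's theorem gives $|E(y)|\le C\|F\|\min\{1,|y|^2\}$, with $C$ independent of $a$ and $F$. Take $\varepsilon_0<c/C$ and apply Equation~\eqref{eq:peak}.
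\end{proof}

\subsection{Choice of kernel}

Let $q_*(x):=2^dq(2x)$, and let $b:=\overline{q_*}$. This is a smooth probability density supported in $B_\delta\subseteq\cS$. For a positive integer $J$, to be chosen shortly, and for $j\ge0$, define
\[
\varphi_j(s):=\sin\bigl(2\pi(J+j)s_1/\delta\bigr),\qquad
\mu_j(ds):=2b(s)\varphi_j(s)\,ds .
\]
Equation~\eqref{eq:kill} and the product formula for sines give
\begin{equation}\label{eq:orth}
\mu_j(1)=0,\qquad
\mu_i(\varphi_j)=\mathbf 1\{i=j\},\qquad
\nu_{a,F}(\varphi_j)=0 .
\end{equation}

Put $D_j(g):=\mu_j(r_g)=2\int b(s)\psi(s-g)\varphi_j(s)\,ds$. Derivatives in $g$ fall on $\psi$, all of whose derivatives are bounded. Integrating by parts $t$ times in $s_1$ gives
\begin{equation}\label{eq:decay}
\sup_g|\partial^\alpha D_j(g)|\ \le\ C_{\alpha,t}\,(J+j)^{-t}
\end{equation}
for every multi-index $\alpha$ and every $t$, with constants independent of $J$ and $j$. Define
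\[
F_s(g)\ :=\ \sum_{j\ge1}j\,\varphi_j(s)\,D_{j-1}(g).
\]
By Equation~\eqref{eq:decay}, this series and all of its derivatives in $(s,g)$ converge uniformly. Taking $t=3$ shows that $\sup_s\|F_s\|=O(1/J)$. Fix $J$ so large that this supremum is at most $\varepsilon_0$, and let
\[
P(s,a)\ :=\ \nu_{a,F_s}\qquad(s\in\cS,\ a\in\cG).
\]
This is a kernel on $\cS$ with a smooth density, and it does not depend on $\gamma$.

\begin{lemma}\label{lem:value}
For every $\gamma\in(0,1)$ and $g\in\cG$, the optimal value function of $P$ is
\[
V_g(s)\ =\ \frac{h(0)}{1-\gamma}+F_s(g),
\]
and the only optimal action is $a=g$.
\end{lemma}
\begin{proof}
The displayed function is a constant plus a uniformly convergent series in the $\varphi_j$. By Equation~\eqref{eq:orth}, $P(s,a)(V_g)=h(0)/(1-\gamma)$ for all $s$ and $a$. Hence
\[
P(s,a)(r_g+\gamma V_g)\ =\ \nu_{a,F_s}(r_g)+\frac{\gamma h(0)}{1-\gamma}.
\]
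By Lemma~\ref{lem:steer}, the right-hand side is maximized only at $a=g$, where it equals $V_g(s)$.
\end{proof}

\subsection{An invisible measure for every discount factor}

Lemma~\ref{lem:value} and Equation~\eqref{eq:orth} imply Equation~\eqref{eq:shift}. Given $\gamma$, define
\[
\mu\ :=\ \sum_{j\ge0}\frac{(-1/\gamma)^j}{j!}\,\mu_j .
\]
The density of $\mu$ is smooth, because derivatives of $\varphi_j$ grow only polynomially in $j$. Its absolute value is at most $2e^{1/\gamma}b$. We have $\mu(1)=0$, and $\mu\neq0$ because $\mu(\varphi_0)=1$. By Equation~\eqref{eq:shift},
\[
\mu(V_g)\ =\ \sum_{j\ge1}\frac{(-1/\gamma)^j}{(j-1)!}\,\mu_{j-1}(r_g)\ =\ -\frac1\gamma\,\mu(r_g).
\]
So $\mu(m_g)=0$ for all $g\in\cG$, and $\mu$ is invisible.

It remains to add $\mu$ to some rows. The density $q_*$ is bounded and vanishes outside $B_{\delta/4}$, while $q$ is bounded away from zero on $B_{3\delta/8}$. So there is $c'>0$ with $q(\cdot-a)\ge c'q_*$ for all $a\in B_{\delta/8}$. Averaging gives $p(\cdot-a)\ge c'b$, so these rows of $P$ have density at least $c'b/2$. Let $\chi\colon\R^d\to[0,1]$ be smooth and supported in $B_{\delta/8}$, with $\chi(0)=1$. Then
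\[
P'(s,a)\ :=\ P(s,a)+\tfrac14c'e^{-1/\gamma}\chi(a)\,\mu
\]
is a kernel with a smooth density, and $P'(s,0)\neq P(s,0)$ for every $s$. By Lemma~\ref{lem:invisible}, it has the same optimal $Q$-values as $P$, and hence the same optimal actions. This proves Theorem~\ref{thm:gauss}.\hfill\qed

\section{Proofs of Theorems~\ref{thm:ball} and~\ref{thm:finite}}

Both negative results come from one construction. Its bipartite form is related to the known fact that the matrix $(\gamma^{\operatorname{dist}(x,y)})_{x,y}$ of a complete bipartite graph can be singular \citep{leinster}. Here the cancellation must hold for all small goals at once.

\subsection{An environment with two blocks}

Let $L,R\subseteq\cS$ be disjoint sets carrying probability measures $\lambda_L$ and $\lambda_R$, and put $K:=(1+\gamma)/\gamma$. There are finitely many \emph{regular} actions. Each such action $a$ comes with probability densities $w_a^L$ and $w_a^R$, relative to $\lambda_L$ and $\lambda_R$, that are bounded by $K$. From a state in $R$, action $a$ leads to $w_a^L\lambda_L$. From any other state, it leads to $w_a^R\lambda_R$.

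Call a set $G$ \emph{covered} if $w_a^L=K$ on $G\cap L$ for some $a$, and $w_{a'}^R=K$ on $G\cap R$ for some $a'$. We add one more action, the \emph{probe}. Under the kernel $P$ it leads from every state to $\lambda_L$, and under the kernel $P'$ it leads to $\lambda_R$. These two rows are mutually singular.

\begin{lemma}\label{lem:blocks}
The kernels $P$ and $P'$ have the same optimal $Q$-values for every terminating goal with a covered set $G$. The same holds for every bounded, non-negative, non-terminating reward that vanishes outside a covered set $G$.
\end{lemma}
\begin{proof}
First remove the probe. The rows then depend on the state only through its membership in $R$. So the optimal value function takes one value $V_R$ on $R$ and another value $V_L$ off $R$. The continuation function $m$ has the form $m=\gamma V+f$, where $f\ge0$ vanishes outside $G$. Indeed, $f$ is the reward in the non-terminating case. In the terminating case $f=(1-\gamma V)\mathbf 1_G$, and $V\le1$.

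Since $w_a^R\le K$, with equality on $G\cap R$ for some action, we have $\max_a\lambda_R(w_a^Rf)=K\lambda_R(f)$. The same is true for $L$. Thus the optimality equations are
\begin{equation}\label{eq:blocks}
V_L=\gamma V_R+K\lambda_R(f),\qquad V_R=\gamma V_L+K\lambda_L(f).
\end{equation}
Subtracting them and using $K=(1+\gamma)/\gamma$ gives $\gamma(V_L-V_R)=\lambda_R(f)-\lambda_L(f)$. In other words,
\[
\lambda_L(m)\ =\ \lambda_R(m).
\]

Now restore the probe. Because $K\ge1$, Equation~\eqref{eq:blocks} shows that $\lambda_R(m)\le V_L$ and $\lambda_L(m)\le V_R$. So the probe is worth the same under $P$ and $P'$, and it is never better than the best regular action. Hence $V$ remains optimal for both kernels, and their $Q$-values agree.
\end{proof}

\subsection{Ball goals}

Let $L:=\{s\in\cS:s_1<1/2\}$ and $R:=\cS\setminus L$, each with normalized Lebesgue measure. A slab of width $1/(2K)$ in the first coordinate has measure $1/K$ within its block. So $K$ times its indicator is an allowed density.

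In $L$, use the slabs whose left ends are the non-negative multiples of $1/(4K)$ below $1/2-1/(2K)$, together with the slab whose right end is $1/2$. There are $\lceil 2(K-1)\rceil+1=\lceil2/\gamma\rceil+1$ of them. Use their translates in $R$, and let the $j$-th regular action use the $j$-th slab of each block.

A ball of radius $\sigma\le1/(8K)$ has extent at most $1/(4K)$ in the first coordinate. Its intersection with either block therefore lies in one of the slabs. So every ball goal is covered, and Lemma~\ref{lem:blocks} proves Theorem~\ref{thm:ball}.\hfill\qed

\subsection{Small goals in finite environments}

Let $L$ and $R$ be disjoint sets of $N$ states, each with the uniform measure, and suppose $k\le N/K$. Introduce one regular action for each set $G$ with $|G|\le k$. Its density on $L$ equals $K$ on $G\cap L$, and it equals
\[
\frac{N-K|G\cap L|}{N-|G\cap L|}\ \in\ [0,1]
\]
on the rest of $L$. Its density on $R$ is defined in the same way. Every such $G$ is covered, so Lemma~\ref{lem:blocks} proves the first part of Theorem~\ref{thm:finite}.

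\subsection{Large goals in finite environments}

Let $\mu$ be a difference of two distributions on $\cS$, and let $t>0$ be their total variation distance. The positive and negative parts $\mu_+$ and $\mu_-$ each have mass $t$, and their supports are disjoint. After changing the sign of $\mu$ if necessary, $\mu_+$ has at most $N$ atoms.

Let $G$ consist of the $k$ heaviest atoms of $\mu_+$, or of all its atoms if there are fewer. Then $\mu_+(G)\ge tk/N$. Under any policy, the continuation function $m_G$ of this terminating goal equals $1$ on $G$ and lies in $[0,\gamma]$ elsewhere. Hence
\begin{equation}\label{eq:large}
|\mu(m_G)|\ \ge\ \mu_+(G)-\gamma t\ \ge\ (k/N-\gamma)\,t .
\end{equation}
If $k>\gamma N$, it follows that no non-zero measure is invisible, and Lemma~\ref{lem:invisible} applies.

For the error bound, let $Q$ and $Q'$ be the optimal values of $P$ and $P'$, and take $\mu:=P(s,a)-P'(s,a)$. The two continuation functions differ by at most $\gamma\varepsilon$, and
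\[
\mu(m_G)\ =\ Q_G(s,a)-Q'_G(s,a)+P'(s,a)(m'_G-m_G).
\]
So $|\mu(m_G)|\le(1+\gamma)\varepsilon$. Comparing with Equation~\eqref{eq:large} completes the proof of Theorem~\ref{thm:finite}.\hfill\qed

\section{Proof of Theorem~\ref{thm:soft}}

The soft values depend analytically on the goal, so a measure that is invisible on $\cG$ is also invisible to goals far from $\cS$. Such goals give very small rewards, and the soft-optimal policy for them is nearly the unconditional policy $\pi_0$. We show that the approximation is accurate enough to recover the measure.

\subsection{Analytic dependence on the reward}

Let $\cB$ be the Banach algebra of bounded Borel functions on $\cS$ with the supremum norm. For a policy $\pi$, let $P_\pi$ be its state-to-state transition operator on $\cB$, and write $P_0:=P_{\pi_0}$. Let $M(r)$ be the continuation function for the reward $r$, under either of the two conventions in the theorem.

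We use the analytic implicit function theorem \citep[see, e.g.,][Chapter 4]{buffoni}. It states that if $\Psi(x,y)$ is a real-analytic map between Banach spaces, and $\partial_y\Psi$ is invertible at a zero of $\Psi$, then the nearby zeros form the graph of a real-analytic function of $x$.

\begin{lemma}\label{lem:analytic}
The map $M\colon\cB\to\cB$ is real-analytic, and as $r\to0$,
\[
M(r)\ =\ (I-\gamma P_0)^{-1}r+O(\|r\|_\infty^2).
\]
\end{lemma}
\begin{proof}
Write Equation~\eqref{eq:soft} as $V=T(r,V)$. The map $T$ is composed of bounded linear maps, the exponential of a bounded function, and the logarithm of a function bounded away from zero. Hence it is real-analytic. At the fixed point, $\partial_VT=\gamma P_{\pi(r)}$, where $\pi(r)$ is the soft-optimal policy. This operator has norm $\gamma<1$, so $I-\partial_VT$ is invertible, and the fixed point $V(r)$ is real-analytic on all of $\cB$. Consequently, the density of $\pi(r)$ and the operator $P_{\pi(r)}$ are real-analytic in $r$. Also, $V(0)=0$ and $\pi(0)=\pi_0$.

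For soft values, $M(r)=r+\gamma V(r)$. Differentiating Equation~\eqref{eq:soft} at $r=0$ gives $M'(0)=I+\gamma P_0M'(0)$. For ordinary values, $M(r)=(I-\gamma P_{\pi(r)})^{-1}r$. In both cases $M$ is real-analytic, $M(0)=0$, and $M'(0)=(I-\gamma P_0)^{-1}$.
\end{proof}

\subsection{Distant goals}

Suppose $\cS\subseteq B_\rho$, and let $\mu$ be invisible for the goals in $\cG$. The function $r_g$ is the exponential of a polynomial in $g$ with coefficients in $\cB$. So $g\mapsto\mu(M(r_g))$ is real-analytic on $\R^d$ by Lemma~\ref{lem:analytic}. It vanishes on an open set, and hence everywhere.

Define the finite signed measure $\nu:=\sum_{j\ge0}\gamma^j\mu P_0^j$ on $\cS$. By Lemma~\ref{lem:analytic}, for all sufficiently large $|g|$,
\begin{equation}\label{eq:far}
|\nu(r_g)|\ \le\ C\|r_g\|_\infty^2\ \le\ C\exp\bigl(-(|g|-\rho)^2/\sigma^2\bigr).
\end{equation}
Put $\tilde\nu(ds):=\psi(s)\nu(ds)$, and fix a unit vector $\theta$. For $t\ge0$ and $g=\sigma^2t\theta$,
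\[
\Lambda(t)\ :=\ \int e^{t\ip\theta s}\,\tilde\nu(ds)\ =\ e^{\sigma^2t^2/2}\,\nu(r_g).
\]
Equation~\eqref{eq:far} gives $|\Lambda(t)|\le C\exp(-\sigma^2t^2/2+2\rho t)$ for large $t$. Therefore the Laplace transform $\int_0^\infty\Lambda(t)e^{-zt}\,dt$ is an entire function of $z$. For $\operatorname{Re}z>\rho$, Fubini's theorem shows that it equals
\[
\int\frac{\tilde\nu(ds)}{z-\ip\theta s}
\ =\ \sum_{j\ge0}z^{-j-1}\int\ip\theta s^j\,\tilde\nu(ds).
\]
This expression is holomorphic on the connected set $\{|z|>\rho\}$, so the equality holds throughout that set. It also tends to zero as $|z|\to\infty$. By Liouville's theorem, it is identically zero.

Thus $\int\ip\theta s^j\,\tilde\nu(ds)=0$ for all $j$ and $\theta$. Since $\tilde\nu$ has bounded support, its Fourier transform vanishes, and so $\tilde\nu=0$. As $\psi>0$, we get $\nu=0$, and then $\mu=\nu-\gamma\nu P_0=0$. Lemma~\ref{lem:invisible} now proves Theorem~\ref{thm:soft}.\hfill\qed

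\section{Discussion}

Our results show that covering the state space with goals does not guarantee that an optimal agent's values contain a unique model of its environment. For an unconditional policy, the map from rewards to continuation functions is linear and invertible. An optimal agent can instead steer toward each reward, and the resulting gain in future reward can exactly cancel a difference in immediate reward. In finite environments this cancellation needs a special discount factor, and the kernels in Theorems~\ref{thm:ball} and~\ref{thm:finite} are indeed chosen after $\gamma$. Theorem~\ref{thm:gauss} shows that no such restriction holds with continuous states.

Some questions remain. Theorem~\ref{thm:gauss} uses one action per goal, and we do not know whether finitely many actions suffice. The two thresholds in Theorem~\ref{thm:finite} differ by the factor $1+\gamma$, and the lower one also uses many actions. Theorem~\ref{thm:soft} does not cover ball goals. It also relies on analytic continuation, so it gives no error bound for approximate values. It would be useful to know how the accuracy of recovery depends on the temperature.

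\begin{thebibliography}{99}

\bibitem[Adamczyk(2025)]{adamczyk}
J.~Adamczyk. Inferring transition dynamics from value functions. arXiv preprint, 2025.

\bibitem[Batra(2026)]{batra}
N.~Batra. From optimal actions to world models: identifiability of transition kernels in discounted MDPs. arXiv:2608.07301, 2026.

\bibitem[Buffoni and Toland(2003)]{buffoni}
B.~Buffoni and J.~Toland. \emph{Analytic Theory of Global Bifurcation}. Princeton University Press, 2003.

\bibitem[Cifuentes(2026)]{cifuentes}
S.~Cifuentes. General agents contain world models, even under partial observability and stochasticity. arXiv:2602.03146, 2026.

\bibitem[Grimm et~al.(2020)]{grimm}
C.~Grimm, A.~Barreto, S.~Singh, and D.~Silver. The value equivalence principle for model-based reinforcement learning. In \emph{NeurIPS}, 2020.

\bibitem[Haarnoja et~al.(2017)]{haarnoja}
T.~Haarnoja, H.~Tang, P.~Abbeel, and S.~Levine. Reinforcement learning with deep energy-based policies. In \emph{ICML}, 2017.

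\bibitem[Kaelbling(1993)]{kaelbling}
L.~P. Kaelbling. Learning to achieve goals. In \emph{IJCAI}, 1993.

\bibitem[Leinster(2013)]{leinster}
T.~Leinster. The magnitude of metric spaces. \emph{Documenta Mathematica}, 18:857--905, 2013.

\bibitem[Letcher et~al.(2026)]{letcher}
A.~Letcher, M.~Fellows, A.~D. Goldie, J.~Richens, J.~N. Foerster, and O.~Richardson. Inverting the Bellman equation: from $Q$-values to world models. arXiv:2606.21173, 2026.

\bibitem[Richens et~al.(2025)]{richens}
J.~Richens, D.~Abel, A.~Bellot, and T.~Everitt. General agents need world models. In \emph{ICML}, 2025.

\bibitem[Schaul et~al.(2015)]{schaul}
T.~Schaul, D.~Horgan, K.~Gregor, and D.~Silver. Universal value function approximators. In \emph{ICML}, 2015.

\bibitem[Villani(2009)]{villani}
C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
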